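\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Diameter with edge-step functions]{A short proof of the diameter bounds for P.A. random graphs with edge-step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Alves, Ribeiro and Sanchis for the diameter of a preferential attachment graph in which step $t$ creates a vertex with probability $f(t)$ and otherwise joins two existing vertices. The upper bounds come from two one-step recursions, one for the depth of a random half-edge and one for the largest point probability of a degree. The lower bound comes from resampling one step of the process. The upper bounds improve in their constants and need no monotonicity of $f$. When $f$ is non-increasing and regularly varying with index $-\gamma<0$, the diameter lies between $1/\gamma$ and $1+8/\gamma$ with high probability, unless no second vertex has been born.
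\end{abstract}

\maketitle

\section{Introduction}

In the random graph of Erd\H{o}s and R\'enyi \cite{ER} all vertices play the same role. Many observed networks have instead a few vertices of very large degree, and Barab\'asi and Albert \cite{BA} explained this by \emph{preferential attachment}: the graph grows, and new edges favor vertices that already have many. A basic question about such a model is how much its hubs shorten distances.

Alves, Ribeiro and Sanchis \cite{ARS20} studied this question for a model in which vertices arrive at a variable rate. Our purpose is to reprove their diameter theorems in a simpler way. We say that a property holds \emph{asymptotically almost surely} (a.a.s.) if its probability at time $t$ tends to one as $t\to\infty$.

\subsection{The model with an edge-step function}
The model comes from \cite{ARS21}. Fix a function $f:\N\to[0,1]$, the \emph{edge-step function}, and independent Bernoulli variables $Z_s$ with means $f(s)$. The graph $G_1$ is a single vertex with a loop. For $s\ge2$, the graph $G_s=G_s(f)$ arises from $G_{s-1}$ as follows.
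\begin{itemize}
\item \emph{Vertex-step} ($Z_s=1$). A new vertex $v_s$ is joined to a vertex of $G_{s-1}$ drawn with probability proportional to its degree.
\item \emph{Edge-step} ($Z_s=0$). Two vertices of $G_{s-1}$ are drawn independently by the same rule and joined. Loops and multiple edges may occur.
\end{itemize}
We use the following conditions from \cite{ARS20}, where $\kappa\in(0,1)$ and $\gamma>0$:
\begin{gather}
f\text{ is non-increasing};\tag{D}\label{D}\\
\sum_{s\ge1}\frac{f(s)}{s}<\infty;\tag{S}\label{S}\\
\sum_{t^{1/13}\le s\le t}\frac{f(s)}{s}<(\log t)^\kappa\quad\text{for all large }t;\tag{L$_\kappa$}\label{L}\\
\lim_{t\to\infty}\frac{f(\lfloor at\rfloor)}{f(t)}=a^{-\gamma}\quad\text{for all }a>0.\tag{RV$_\gamma$}\label{RV}
\end{gather}

\subsection{The order of the diameter}
Bollob\'as and Riordan \cite{BR} showed that the Barab\'asi--Albert graph has diameter of order $\log t$ when each vertex brings one edge, and of order $\log t/\log\log t$ when it brings several. Affine attachment rules were treated in \cite{DHH}. With edge-steps the diameter can be much smaller, and even bounded. Write $V_t$ for the vertex set of $G_t$, and put
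\[
K_t=\frac{\log t}{\log\log t},\qquad R_t=\sum_{t^{1/13}\le s\le t}\frac{f(s)}{s-1}.
\]
We read $\log t/(-\log x)$ as $0$ when $x=0$ and as $\infty$ when $x=1$.

\subsubsection{General bounds}

\begin{theorem}[Lower bound]\label{t:lower}
If $f$ satisfies \eqref{D}, then a.a.s.\ either $|V_t|=1$ or
\[
\diam G_t\ge\frac13\left(K_t\wedge\frac{\log t}{-\log f(t)}\right).
\]
\end{theorem}

The alternative $|V_t|=1$ is missing from Theorems 1 and 3 in the arXiv version of \cite{ARS20}, and it cannot be dropped. Its probability is $\prod_{s=2}^t(1-f(s))$. For $f(s)=(s+1)^{-2}$, say, the diameter is $0$ with probability above $2/3$, while the stated lower bounds are positive.

Nothing is lost by this correction. If $\sum_s f(s)=\infty$ or $f(2)=1$, the product tends to zero and we recover the original statement. For any other non-increasing $f$ the product has a positive limit. The original statement is then false, unless $f$ is eventually zero, in which case it is trivial.

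\begin{theorem}[Upper bound]\label{t:upper}
Let $f$ be an edge-step function.
\begin{enumerate}[(a)]
\item If $f$ satisfies \eqref{S}, then a.a.s.
\[
\diam G_t\le1+3\left(\frac{\log t}{-\log R_t}\wedge K_t\right).
\]
\item If $f$ satisfies \eqref{L}, then a.a.s.
\[
\diam G_t\le\frac{3}{1-\kappa}\,K_t.
\]
\end{enumerate}
\end{theorem}

This implies Theorem 2 of \cite{ARS20}, where the bounds are $2+6(\cdots)$ and $2+6K_t/(1-\kappa)$, and where (a) also assumes that $f$ decreases to zero.

\subsubsection{Regularly varying functions}
For these functions the diameter stays bounded.

\begin{theorem}[Regular variation]\label{t:rv}
If $f$ satisfies \eqref{D} and \eqref{RV}, then a.a.s.\ either $|V_t|=1$ or
\[
\frac1\gamma\le\diam G_t\le1+\frac8\gamma.
\]
\end{theorem}

The corresponding bounds in \cite[Theorem 3]{ARS20} are $1/(4\gamma)$ and $2+100/\gamma$.

\subsubsection{Slowly varying functions}
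The examples of \cite[Corollary 1]{ARS20} follow by substitution.

\begin{corollary}
Let $f$ satisfy \eqref{D} and agree for large $t$ with one of the functions below. Then a.a.s.\ $\diam G_t$ lies
\begin{enumerate}[(a)]
\item between $K_t/3$ and $4K_t/\alpha$, if $f(t)=(\log t)^{-\alpha}$ with $0<\alpha\le1$;
\item between $K_t/(3\alpha)$ and $4K_t/(\alpha-1)$, if $f(t)=(\log t)^{-\alpha}$ with $\alpha>1$;
\item between $\frac13(\log t)^{1-\alpha}$ and $40(\log t)^{1-\alpha}$, if $f(t)=e^{-(\log t)^\alpha}$ with $0<\alpha<1$.
\end{enumerate}
\end{corollary}

Indeed, in each case $\sum_s f(s)=\infty$, so Theorem~\ref{t:lower} gives the lower bound. For the upper bound, note that $R_t\le f(\lceil t^{1/13}\rceil)\log t$ for large $t$. Use Theorem~\ref{t:upper}(b) with $\kappa=1-3\alpha/4$ in the first case, and Theorem~\ref{t:upper}(a) in the other two.

\subsection{Main ideas}
Two ideas are kept from \cite{ARS20}. Isolated paths of young vertices force a large diameter, and the diameter is small if the old vertices are close to each other and every vertex is close to an old one. What changes is how these facts are proved.

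To bring the old vertices together, \cite{ARS20} produces a hub. This takes a coupling with the model with constant $f$ and a degree theorem from \cite{ARS17}, and negative moments of the other degrees are then needed to attach them to the hub. We observe instead that the largest point probability of a degree shrinks at each step. This one estimate makes all old degrees exceed $\sqrt t\log t$, so no hub is needed. That vertices of such degrees form a clique is a known argument \cite{ARS17,DD}.

To reach the old vertices, \cite{ARS20} enumerates paths by their birth times. We use the fact that the depth of a uniform half-edge is a sum of independent Bernoulli variables. This adapts a known property of recursive trees; see Devroye \cite{Dev} for the uniform case, and Mailler and Uribe Bravo \cite{MU} and Pain and S\'enizergues \cite{PS} for the weighted case. The latter paper also merges the early vertices into the root, as we do in effect. Mehrabian \cite{Meh} used recursive trees on the edge set to obtain logarithmic diameter bounds for related models.

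For the lower bound, \cite{ARS20} computes the correlation between two isolated paths. We only need to notice that resampling one step destroys at most three paths. The Efron--Stein inequality, which is the one outside result we use, then bounds the variance.

\subsection{Organization}
Section~\ref{s:degree} contains the degree estimate and shows that the old vertices form a clique. Theorems~\ref{t:lower}, \ref{t:upper} and \ref{t:rv} are proved in Sections~\ref{s:lower}, \ref{s:upper} and \ref{s:rv}. Section~\ref{s:final} comments on the hypotheses.

\subsection{Notation}
We write $D_s(v)$ for the degree of $v$ in $G_s$, and
\[
\sigma(m,t)=\sum_{m<s\le t}\frac{f(s)}{s}.
\]
The edge added at time $s$ is called edge $s$, and its two half-edges are numbered $2s-1$ and $2s$. Thus $G_s$ has half-edges $H_s=\{1,\dots,2s\}$.

Drawing a vertex proportionally to its degree amounts to drawing a uniform half-edge. This is the standard way to simulate preferential attachment \cite{BB}; a related construction for the present model appears in \cite{ARS23}. For $s\ge2$ let $A_s$ and $B_s$ be uniform on $H_{s-1}$, with all the variables $Z_s,A_s,B_s$ independent. We build $G_s$ by attaching
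\begin{itemize}
\item half-edge $2s-1$ to the vertex carrying $A_s$;
\item half-edge $2s$ to the new vertex $v_s$ if $Z_s=1$, and to the vertex carrying $B_s$ if $Z_s=0$.
\end{itemize}

\section{An estimate for the degree}\label{s:degree}

The first lemma says that the degree of an old vertex takes no particular value with appreciable probability. In particular it is unlikely to be small.

\begin{lemma}\label{l:atom}
Condition on $G_m$, and suppose that it has at least two vertices. For all $v\in V_m$, $n\ge m$ and $k\ge1$,
\[
\Pd\big(D_n(v)=k\mid G_m\big)\le e^{1+\sigma(m,n)}\,\frac mn.
\]
\end{lemma}

\begin{proof}
For $s\ge m$ let $p_s(k)=\Pd(D_s(v)=k\mid G_m)$ and $M_s=\max_k p_s(k)$, and put $q=1/(2s)$. Since $v$ is not the only vertex, $p_s$ is supported on $\{1,\dots,2s-1\}$.

Given $Z_{s+1}=1$, the possible values of $D_{s+1}(v)$ satisfy $1\le k\le2s$, and the value $k$ has probability
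\[
(1-kq)\,p_s(k)+(k-1)q\,p_s(k-1).
\]
Given $Z_{s+1}=0$, they satisfy $1\le k\le2s+1$, and the value $k$ has probability
\[
(1-kq)^2p_s(k)+2(k-1)q\big(1-(k-1)q\big)p_s(k-1)+(k-2)^2q^2p_s(k-2).
\]
In these ranges all coefficients are non-negative. Whatever $k$ is, they add up to $1-q$ in the first display and to $1-2q+2q^2$ in the second. Hence
\[
\frac{M_{s+1}}{M_s}\le1-2q+f(s+1)q+2q^2\le\exp\left(-\frac1s+\frac{f(s+1)}{s+1}+\frac1{2s^2}\right).
\]
Multiply over $m\le s<n$, using $M_m=1$, $\sum_{m\le s<n}1/s\ge\log(n/m)$ and $\sum_s1/(2s^2)<1$.
\end{proof}

\begin{lemma}\label{l:clique}
Let $f$ satisfy \eqref{S}, fix $\beta\in(0,1/4)$ and put $m=\lfloor t^\beta\rfloor$. Then a.a.s.\ any two distinct vertices of $V_m$ are adjacent in $G_t$.
\end{lemma}

\begin{proof}
Put $n=\lfloor t/2\rfloor$ and $x=\sqrt t\log t$. Take $t$ so large that $m\le n$ and $\sigma(m,t)\le1/4$. If $|V_m|=1$ there is nothing to prove. By Lemma~\ref{l:atom}, the probability that $|V_m|\ge2$ and some $v\in V_m$ has $D_n(v)\le x$ is at most $e^{5/4}xm^2/n=o(1)$.

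Now condition on a graph $G_n$ in which all vertices of $V_m$ have degree above $x$, and take distinct $u,v\in V_m$. For $n<s\le t$ consider the event that $Z_s=0$, that $A_s$ is a half-edge of $G_n$ at $u$, and that $B_s$ is a half-edge of $G_n$ at $v$. These events are independent, each makes $u$ and $v$ adjacent, and each has probability at least $(1-f(s))x^2/(4t^2)$. Moreover
\[
\sum_{n<s\le t}(1-f(s))\ge\frac t2-t\,\sigma(m,t)\ge\frac t4.
\]
So $u$ and $v$ are non-adjacent in $G_t$ with probability at most $e^{-(\log t)^2/16}$. A union bound over at most $m^2$ pairs finishes the proof.
\end{proof}

\section{The lower bound: proof of Theorem~\ref{t:lower}}\label{s:lower}

The theorem is a consequence of the following estimate, whose proof comes afterwards.

\begin{lemma}\label{l:paths}
If $f$ satisfies \eqref{D} and $f(t)>0$, then for every integer $1\le\ell\le t/4$,
\[
\Pd(\diam G_t<2\ell)\le\frac{18\ell}{t}\left(\frac{96\ell}{f(t)}\right)^{\ell}.
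\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $a$ be the claimed lower bound. If $a\le1$, it holds whenever $|V_t|\ge2$. Otherwise take $\ell=\lfloor a\rfloor$, so that $2\ell\ge a$. The definition of $a$ gives $f(t)^{-\ell}\le t^{1/3}$ and $(\log t)^\ell\le t^{1/3}$, and also $96\ell\le\log t$ for large $t$. By Lemma~\ref{l:paths}, $\Pd(\diam G_t<a)\le t^{-1/3}\log t$.
\end{proof}

To prove the lemma, let $I=\{\lceil t/2\rceil+1,\dots,t\}$. Note that $t/3\le|I|\le t/2$, and that $t\le|H_{r-1}|\le2t$ for $r\in I$. By the half-edges of a set $S\subseteq I$ we mean those of the edges $s\in S$.

\begin{definition}
A set $S=\{s_1<\dots<s_\ell\}\subseteq I$ is a \emph{tail} if
\begin{enumerate}[(i)]
\item $Z_s=1$ for all $s\in S$, and $A_{s_{i+1}}=2s_i$ for all $i<\ell$;
\item for every $r\in I\setminus S$, neither $A_r$ nor $B_r$ is a half-edge of $S$.
\end{enumerate}
\end{definition}

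\begin{proof}[Proof of Lemma~\ref{l:paths}]
Let $N$ be the number of tails and $\mu=\Ed N$.

\smallskip
\noindent\underline{Two tails suffice.} Distinct tails are disjoint. Indeed, let $S$ and $S'$ be tails that meet. If $s_i\in S'$ and $i<\ell$, then $A_{s_{i+1}}$ is a half-edge of $S'$, so $s_{i+1}\in S'$ by (ii). Hence $\max S\in S'$, and by symmetry the two tails have the same maximum. By (i) the maximum determines the tail.

By (i), the edges of a tail $S$ form a path from an older vertex through $v_{s_1},\dots,v_{s_\ell}$. By (ii) and induction on time, no other edge touches these $\ell$ vertices. So any path from the tip $v_{s_\ell}$ to a vertex not among them uses all $\ell$ edges of $S$. The tips of two tails are therefore at distance at least $2\ell$, and it is enough to bound $\Pd(N\le1)$.

\smallskip
\noindent\underline{The mean.} There are $\binom{|I|}{\ell}\ge(t/(3\ell))^\ell$ candidates for $S$. For each, (i) has probability at least $f(t)^\ell(2t)^{1-\ell}$. Condition (ii) is independent of (i) and has probability at least $(1-2\ell/t)^t\ge16^{-\ell}$, because $1-y\ge4^{-y}$ on $[0,1/2]$. Thus
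\begin{equation}\label{e:mean}
\mu\ge2t\left(\frac{f(t)}{96\ell}\right)^\ell.
\end{equation}

\smallskip
\noindent\underline{The variance.} The count $N$ is a function of the independent triples $(Z_r,A_r,B_r)$, $r\in I$. Let $N_r$ be its value when the $r$-th triple is replaced by an independent copy $(Z_r',A_r',B_r')$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM}, valid for any square-integrable function of finitely many independent variables, states that
\[
\Var N\le\sum_{r\in I}\Ed\big[(N-N_r)_+^2\big].
\]
Let $X_r$ be the number of tails that the replacement destroys. A tail $S$ can be destroyed only if $r\in S$, or one of $A_r',B_r'$ is a half-edge of $S$. Since tails are disjoint, $(N-N_r)_+\le X_r\le3$. Given the original triples, the expected number of $r$ that destroy a given tail is at most $\ell+|I|\cdot4\ell/t\le3\ell$. Therefore
\[
\Var N\le3\sum_{r\in I}\Ed X_r\le9\ell\mu.
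\]
Chebyshev's inequality gives $\Pd(N\le1)\le36\ell/\mu$ when $\mu\ge2$, and this bound is trivial when $\mu<2$. Now insert \eqref{e:mean}.
\end{proof}

\section{The upper bound: proof of Theorem~\ref{t:upper}}\label{s:upper}

It remains to show that every vertex is close to an old one. Again we state the estimate, deduce the theorem, and then prove the estimate.

\begin{lemma}\label{l:depth}
For every edge-step function and all integers $1\le m\le t$ and $k\ge1$,
\[
\Pd\Big(\max_{v\in V_t}\dist_{G_t}(v,V_m)\ge k\Big)\le\frac{t\,\sigma(m,t)^k}{k!}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
\underline{Part (a).} Let $L$ be the minimum in the statement, and take $m=\lfloor t^{1/13}\rfloor$ and $k=\lfloor3L/2\rfloor+1$. By \eqref{S}, $\sigma(m,t)\le R_t<1$ for large $t$. If $L=\log t/(-\log R_t)$, then $R_t^k\le t^{-3/2}$. If $L=K_t$, then $k!=t^{3/2+o(1)}$. In both cases the bound in Lemma~\ref{l:depth} is at most $t^{-1/2+o(1)}$. So a.a.s.\ every vertex is within distance $k-1$ of $V_m$, which is a clique by Lemma~\ref{l:clique}. This gives $\diam G_t\le1+2(k-1)\le1+3L$.

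\smallskip
\noindent\underline{Part (b).} Here we can take $m=1$. Let \eqref{L} hold for $t>t_0\ge1$. For such $t$,
\[
\sigma(1,t)\le\sigma\big(1,\lfloor t^{1/13}\rfloor\big)+(\log t)^\kappa,
\]
so induction yields $\sigma(1,t)\le\sigma(1,t_0)+(\log t)^\kappa/(1-13^{-\kappa})$ for all $t\ge1$. Take $k=\lfloor3K_t/(2-2\kappa)\rfloor+1$. Then
\[
\frac{\sigma(1,t)^k}{k!}\le\left(\frac{e\,\sigma(1,t)}{k}\right)^k\le(\log t)^{-(1-\kappa-o(1))k}=t^{-3/2+o(1)}.
\]
By Lemma~\ref{l:depth}, a.a.s.\ every vertex is within distance $k-1$ of the initial vertex. Hence $\diam G_t\le2(k-1)\le3K_t/(1-\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:depth}]
Give the vertices of $V_m$ depth $0$, and give each later vertex $v_s$ depth one more than the vertex carrying $A_s$. The depth of a vertex is at least its distance to $V_m$. The depth of a half-edge is that of its vertex.

For $s\ge m$ let $Y_s$ be the depth of a uniform element of $H_s$, chosen independently of the process. Then $Y_m=0$. For $s>m$, the chosen half-edge is either a uniform element of $H_{s-1}$ or a half-edge of edge $s$. In the second case it has the depth of $A_s$ or of $B_s$, except that half-edge $2s$ is one deeper than $A_s$ when $Z_s=1$. The exception occurs with probability $f(s)/(2s)$. Since $A_s$ and $B_s$ are uniform on $H_{s-1}$ and independent of $Z_s$ and the past, $Y_s$ has the law of $Y_{s-1}$ plus an independent Bernoulli variable with mean $f(s)/(2s)$.

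Thus $Y_t$ is distributed as a sum of independent Bernoulli variables with total mean $\sigma(m,t)/2$. A union bound over $k$-sets of these variables gives
\[
\Pd(Y_t\ge k)\le\frac{(\sigma(m,t)/2)^k}{k!}.
\]
Every vertex carries one of the $2t$ half-edges, so some vertex has depth at least $k$ with probability at most $2t\,\Pd(Y_t\ge k)$.
\end{proof}

\section{Regularly varying functions: proof of Theorem~\ref{t:rv}}\label{s:rv}

By \eqref{RV}, $f(2^{j+1})/f(2^j)\to2^{-\gamma}$, so $f(2^j)=2^{-(\gamma+o(1))j}$. By monotonicity,
\begin{equation}\label{e:power}
f(t)=t^{-\gamma+o(1)}.
\end{equation}
This is all that we need from regular variation.

\begin{proof}[Proof of Theorem~\ref{t:rv}]
\underline{Lower bound.} If $\gamma\ge1$, the bound holds whenever $|V_t|\ge2$. If $\gamma<1$, take $\ell=\lceil1/\gamma\rceil-1$, so that $\ell\gamma<1$ and $2\ell\ge1/\gamma$. By Lemma~\ref{l:paths} and \eqref{e:power},
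\[
\Pd(\diam G_t<2\ell)\le t^{\ell\gamma-1+o(1)}\to0.
\]

\noindent\underline{Upper bound.} Take $k=\lfloor4/\gamma\rfloor+1$, choose $\beta<1/4$ with $k\beta\gamma>1$, and put $m=\lfloor t^\beta\rfloor$. By \eqref{e:power}, condition \eqref{S} holds and $\sigma(m,t)\le f(m)\log t=t^{-\beta\gamma+o(1)}$. Hence $t\,\sigma(m,t)^k\to0$. Lemmas~\ref{l:clique} and \ref{l:depth} give $\diam G_t\le1+2(k-1)\le1+8/\gamma$ a.a.s.
\end{proof}

\section{Final comments}\label{s:final}

\subsection*{The constants}
The exponent $1/13$ was kept to match \cite{ARS20}. The proof of Theorem~\ref{t:upper} works with any exponent in $(0,1/4)$, and with any constant larger than $2$ in place of $3$.

\subsection*{Monotonicity}
Lemmas~\ref{l:atom}, \ref{l:clique} and \ref{l:depth} do not use \eqref{D}. Lemma~\ref{l:paths} uses it only to bound $f$ from below on $I$. So Theorem~\ref{t:lower} holds for every edge-step function once $f(t)$ is replaced by $\min_{t/2<s\le t}f(s)$.

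\end{document}
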